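\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Life history and time to extinction]{Life history and time to extinction in multi-type general branching processes with a carrying capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A multi-type population is studied in which fertility is an arbitrary random function of age, and recruitment is an increasing concave function of total reproductive output. Under a first moment condition, the time to extinction is shown to be $e^{K(V+o(1))}$ for large carrying capacity $K$, and $V$ is identified. We then determine how $V$ depends on the life history. When competition acts within types, a necessary and sufficient condition is given for one life history to be at least as persistent as another in every population. It shows that postponing reproduction or making its timing more variable favours persistence, whereas variability in its amount does the opposite. Sharp bounds in terms of the generation time follow, with the Galton--Watson life history as the worst case. For two sexes with equal demography, monogamy and polygyny give the same exponent.
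\end{abstract}

\maketitle

\section{Introduction}

A population that is supercritical when small and subcritical when large settles near its carrying capacity $K$, stays there for a long time, and finally dies out. For general branching processes, with ages, types and sexual reproduction, Fan, Hamza, Jagers and Klebaner \cite{FHJK} described the evolution over bounded time intervals by a Law of Large Numbers and a Central Limit Theorem. The length of the stay lies beyond such theorems. Jagers and Klebaner \cite{JK} bounded its mean from below by $Ce^{cK}$, and Tran \cite{Tran} obtained large deviation and exit time bounds for an age-structured logistic model. Hamza, Jagers and Klebaner \cite{HJK} name the implicit constants as the main weakness of results of this kind. Two questions remain: what is the true exponent, and which ways of living make it large?

Answers are known mainly when fertility does not depend on age. Precise asymptotics are available for one-dimensional birth and death processes \cite{AD,CCM16}, and exponential bounds for multi-type ones \cite{CCM19,CMM}. Ball, Britton and Neal \cite{BBN} showed that, with constant fertility, the life span enters the exponent only through its mean; Ball and Clancy \cite{BC} treated a multi-type class. Clancy \cite{Clancy} compared the exponents of certain heterogeneous epidemics by applying majorization to an explicit formula. With a juvenile period or age-dependent fertility, no such formula is available in general.

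Here both questions are answered for arbitrary life histories under compensatory regulation, meaning that the birth rate is an increasing concave function of the current reproductive output. The Beverton--Holt and Skellam curves are the standard examples. Theorem \ref{T:exp} gives the exponent as the value of a variational problem. Theorem \ref{T:mono} shows that, when competition acts within types, the problem can be restricted to monotone functions. This makes it possible to compare exponents without computing them. The main result, Theorem \ref{T:order}, identifies exactly the order on life histories that governs persistence, and Theorem \ref{T:bounds} derives explicit bounds from it. Spreading reproduction over time is usually discussed as a protection against a random environment (see e.g.\ \cite{ST}). It turns out to protect against purely demographic chance as well.

Section \ref{S:sex} concerns sexual reproduction. If females are the limiting sex, or the sexes are alike, the degree of polygyny has no effect on the exponent. A small difference between the breeding ages of the sexes can, however, make the exponent almost vanish.

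Density-dependent adult mortality, overcompensation and strong Allee effects are not covered, and all asymptotics are on the logarithmic scale. The passage from bounded to exponentially long times follows the general plan of Freidlin and Wentzell \cite{FW}. The rearrangement argument uses classical majorization \cite{MOA}; monotone rearrangement was used in a similar spirit, for nonlocal interface energies, by Alberti and Bellettini \cite{AB}. The results of Sections \ref{S:main} and \ref{S:sex} are proved in Appendices \ref{A:main} and \ref{A:sex}.

\section{Persistence of multi-type populations}\label{S:main}

\subsection{The model set-up}

Vectors are rows, inequalities between them are coordinatewise, and $|\cdot|$ is the $\ell^1$ norm. A number may stand for the vector with all coordinates equal to it.

Individuals have types in $\K=\{1,\dots,k\}$ and release $d$ kinds of reproductive output, such as eggs of different types, or female and male mating effort. The \emph{life history} of an individual $x$ is a jointly measurable random function $\chi_x:[0,\infty)\to\R_+^d$. Its value at $a$ is the rate of output at age $a$, and it is zero before birth and after death. A newborn of type $i$ draws its life history from a \emph{life law} $P_i$, independently of the past. No Markov property is required, so maturation, fertility and death may depend on one another in any way. We write $\E_i$ for expectation under $P_i$, and
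$$\|\chi\|=\int_0^\infty|\chi(a)|\,da,\qquad (f,\chi)=\int_0^\infty f(a)\cdot\chi(a)\,da .$$
Let $\mu(a)$ be the $k\times d$ matrix with rows $\mu_i(a)=\E_i\chi(a)$, and let $m=\int_0^\infty\mu(a)\,da$.

The ancestors matter only through their total output $KY_0^K(t)$, $t\ge0$, a random function that is given at time $0$. If $\tau_x>0$ denotes the birth time of $x$, the output of the population relative to the carrying capacity $K\ge1$ is
$$Y^K(t)=Y^K_0(t)+\frac1K\sum_{\tau_x<t}\chi_x(t-\tau_x).$$
Individuals of type $i$ are born with intensity $K\ph_i(Y^K(t))$, where $\ph:\R_+^d\to\R_+^k$ is the \emph{recruitment function}. The \emph{extinction time} $T^K$ is the time of the last birth, or $0$ if there is none.

Put $F(x)=\ph(xm)$. We use the following conditions.
\begin{enumerate}
\item[(C0)] $\E_i\int_0^\infty(1+a)|\chi(a)|\,da<\infty$ for all $i$.
\item[(C1)] Each $\ph_i$ is non-decreasing, concave, bounded and Lipschitz, and $\ph_i(0)=0$.
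\item[(C2)] The $k\times k$ matrix with rows $\int_0^\infty\ph(\mu_i(a))\,da$ is irreducible (non-zero, if $k=1$).
\item[(C3)] There is a strictly positive vector $x^0$ such that $F(x^0)-x^0$ is strictly positive.
\item[(C4)] $\sup_K\E\int_0^\infty t|Y_0^K(t)|\,dt<\infty$, and there are $r_0,\delta_0>0$ such that the probability of $\int_0^{r_0}|\ph(Y_0^K(t))|\,dt\ge\delta_0$ tends to one.
\end{enumerate}
Condition (C3) expresses supercriticality at low density. It implies that $F$ has a unique strictly positive fixed point $x^*$, the equilibrium birth rate. Condition (C4) holds, for instance, if the population starts from $\lceil cK\rceil$ newborns of one type, $c>0$.

The population is called \emph{separable} if $d=k$ and $\ph_i(y)=\ph_i(y_i)$. Then output of kind $i$ consists of eggs of type $i$, which compete with each other. Types may be patches, stages or phenotypes, and a parent may produce eggs of any type. Every population with $k=d=1$ is separable.

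\begin{remark}
Take a separable population with $\chi(a)=b(i,a)\1_{a<\lambda}$, where the life span $\lambda$ has hazard rate $h(i,a)$. If $S$ is the current type and age structure, an individual of type $i$ and age $a$ bears children of type $j$ at rate $b_j(i,a)\ph_j(y_j)/y_j$, with $y_j=K^{-1}\int b_j\,dS$. This is a process of the kind studied in \cite{FHJK}. If $\chi$ is deterministic, the births form a nonlinear Hawkes process, for which large deviations on bounded intervals were studied in \cite{GZ}.
\end{remark}

\subsection{The persistence exponent}

Fix $M$ such that every $\ph_i$ has Lipschitz constant at most $M/k$. Let $\varTheta_sw=w(s+\cdot)$. For bounded Borel $w:\R\to\R_+^d$, $u\in[0,1]^k$ and $p\in\R_+^d$, define
$$\Psi_iw(s)=1-\E_ie^{-(\varTheta_sw,\chi)},\qquad
\ell(u,p)=\sup_{y\ge0}\big(u\cdot\ph(y)-p\cdot y\big).$$
Let $\W$ be the set of Borel functions $w:\R\to[0,M]^d$ that equal $0$ near $-\infty$ and $M$ near $+\infty$. The \emph{persistence exponent} is
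\begin{equation}\label{E:V}
V=\inf_{w\in\W}D(w),\qquad D(w)=\int_\R\ell\big(\Psi w(s),w(s)\big)\,ds .
\end{equation}
It does not depend on the choice of $M$.

\begin{theorem}\label{T:exp}
Under (C0)--(C4), $0<V<\infty$ and, as $K\to\infty$,
$$\frac1K\log\E[T^K]\to V,\qquad \frac1K\log T^K\to V\quad\text{in probability}.$$
\end{theorem}

\begin{remark}
Formula \eqref{E:V} has a reading in classical branching theory. Replace $\ph$, at each time, by one of its tangents. This gives a larger population of independent individuals with Poisson immigration. The logarithm of its extinction probability is minus the expected number of immigrants whose lines survive, and that number has the form $KD(w)$. The theorem says that the best of these linear bounds is exact.
\end{remark}

The definition of $V$ needs only (C0) and (C1). It also makes sense if $\chi(a)\,da$ is replaced by a random vector of measures on $[0,\infty)$. We then speak of a \emph{generalised} life law. Such laws describe limiting cases, like reproduction at a single age.

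\subsection{The comparison theorems}

\subsubsection{Reduction to monotone paths}

Let $\W^\uparrow$ consist of the non-decreasing members of $\W$. Let $\Y^\downarrow$ be the set of bounded non-increasing functions $y:\R\to\R_+^d$ that vanish near $+\infty$, and put
$$\A(y,w)=\int_\R\big(\ph(y(s))\cdot\Psi w(s)-y(s)\cdot w(s)\big)\,ds .$$

\begin{theorem}\label{T:mono}
For a separable population with generalised life laws satisfying (C0) and (C1),
$$V=\inf_{w\in\W^\uparrow}\ \sup_{y\in\Y^\downarrow}\A(y,w).$$
\end{theorem}

\subsubsection{The order of life histories}

For a generalised life law $P$ satisfying (C0), let
$$H_P(w)=\int_{-\infty}^0\big(1-\E_Pe^{-(\varTheta_sw,\chi)}\big)\,ds .$$
Thus $e^{-H_P}$ is the Laplace functional of the total output of a unit rate Poisson stream of newborns that stops at time $0$. Write $P\preceq Q$ if $H_P(w)\le H_Q(w)$ for every bounded non-decreasing $w\ge0$ that vanishes near $-\infty$. This relation involves neither the recruitment function nor the rest of the population.

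A life law with $k$ kinds of output can be used in any separable population with at least $k$ types, the further outputs being zero.

\begin{theorem}\label{T:order}
For life laws $P$ and $Q$ satisfying (C0), the following are equivalent.
\begin{enumerate}
\item[(i)] $P\preceq Q$.
\item[(ii)] Whenever a separable population satisfies (C0)--(C3), and a given fraction of the newborns of some type follow $P$, letting them follow $Q$ instead does not decrease $V$.
\end{enumerate}
Moreover, for separable populations with the same $\ph$ and generalised life laws satisfying (C0) and (C1), if $P_i\preceq Q_i$ for all $i$, then $V(P_1,\dots,P_k)\le V(Q_1,\dots,Q_k)$.
\end{theorem}

The order is easy to verify. Write $\chi\le_{\rm icx}\chi'$ if $(f,\chi)\le(f,\chi')$ for every $f$ whose coordinates are non-negative, non-decreasing and convex.

\begin{corollary}\label{C:laws}
Suppose that $\chi$ and $\chi'$, with generalised life laws $P$ and $Q$ satisfying (C0), can be coupled so that either
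\begin{enumerate}
\item[(a)] $\E[\chi\,|\,\chi']\le_{\rm icx}\chi'$ almost surely, or
\item[(b)] $\chi'$ is $\chi$ translated in age by a random amount $Z$ with $\E[Z\,|\,\chi]\ge0$.
\end{enumerate}
Then $P\preceq Q$, so replacing $P$ by $Q$ in a separable population does not decrease $V$.
\end{corollary}

In particular, none of the following changes can lower the exponent:
\begin{itemize}
\item moving output to later ages;
\item spreading an individual's output over ages, at a fixed mean age;
\item making an independent juvenile or dormant period more variable, at a fixed mean;
\item replacing a life history by its conditional mean.
\end{itemize}
All four leave $m$, and hence the equilibrium birth rate, unchanged. The last effect is akin to known comparisons for epidemics \cite{Clancy,WS}. The first three concern timing alone, which has no influence on the extinction probability of a classical general branching process.

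\subsubsection{Applications: generation time}

Let $k=d=1$. Write $A=\|\chi\|$ for the lifetime output and $G=A^{-1}\int a\chi(a)\,da$ for the individual's mean age at reproduction, with $G=0$ if $A=0$. Put $\psi(p)=1-\E e^{-pA}$. Condition (C3) reads $\ph'(0)\E A>1$.

For $0\le x\le x^*$, let $\ph^{-1}(x)$ be the least $y$ with $\ph(y)=x$. For $0<x<x^*$, let $\theta(x)$ be the positive root of
$$\theta\,\ph^{-1}(x)=x\,\psi(\theta).$$
Then $\psi(\theta(x))$ is the survival probability of the classical branching process obtained by freezing competition at birth rate $x$. The function $\theta$ is non-increasing, and $\theta_0=\theta(0+)$ is the positive root of $\theta=\ph'(0)\psi(\theta)$.

\begin{theorem}\label{T:bounds}
Let $k=d=1$ and assume (C0)--(C3). Then
\begin{equation}\label{E:bounds}
\int_0^{x^*}\E\big[G\big(1-e^{-A\theta(x)}\big)\big]\,dx\ \le\ V\ \le\ x^*\theta_0\,\E[GA].
\end{equation}
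Further, fix $\ph$, the law of $A$ and $g>0$. Over all life laws with $\E[G\,|\,A]=g$ on $\{A>0\}$,
$$\inf V=g\,v_{\rm GW},\qquad \sup V=g\,x^*\theta_0\,\E A .$$
Here $v_{\rm GW}$ is the infimum of $\sum_{n\in\mathbb Z}\ell(\psi(p_{n+1}),p_n)$ over sequences in $[0,M]$ that equal $0$ near $-\infty$ and $M$ near $+\infty$. The value $g\,v_{\rm GW}$ is that of the generalised Galton--Watson life history $A\delta_g$.
\end{theorem}

In the setting of the second part, the lower bound in \eqref{E:bounds} is the generation time $g$ multiplied by the integral of the frozen survival probability. For example, if $\ph(y)=y/(1+y)$ and $A=2$, then $0.26\,g\le V\le0.80\,g$, whatever the age pattern of reproduction.

\section{Sexual reproduction}\label{S:sex}

\subsection{The model}

Take $k=1$ and $d=2$, and let sex be part of the life history. A female has $\chi=(\chi_1,0)$ and a male has $\chi=(0,\chi_2)$. Let
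$$\ph(y)=\ph_0\big(\zeta(y_1,y_2)\big),$$
where $\ph_0$ is a function of one variable satisfying (C1). The mating function $\zeta$ is non-decreasing, concave and Lipschitz, with
$$\min(y_1,y_2)\le\zeta(y_1,y_2)\le y_1 .$$
This includes Daley's functions $\min(y_1,ny_2)$ \cite{Daley}, where $n=1$ is monogamy and $n>1$ is polygyny. If $\chi_1$ and $\chi_2$ are indicators of adulthood, $n=1$ describes serial monogamy with immediate remarriage. In contrast to \cite{FHJK}, individual couples are not followed.

\subsection{The role of the mating system}

Let $\Psi^{(1)}$ and $\Psi^{(2)}$ be the operators belonging to the scalar life histories $\chi_1$ and $\chi_2$ of a newborn of random sex. Let $V_1$ be the exponent of the one-sex model with life history $\chi_1$ and recruitment $\ph_0$, in which males are never in short supply.

\begin{theorem}\label{T:sex}
Assume (C0), $\ph_0'(0)\E\|\chi_1\|>1$, and $\Psi^{(1)}w\le\Psi^{(2)}w$ for all bounded $w\ge0$. Then (C1)--(C3) hold, and $V=V_1$ for every mating function $\zeta$ as above.
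\end{theorem}

The last hypothesis holds if $\chi_1$ is stochastically smaller than $\chi_2$. In particular it holds if the sex ratio at birth is even and the sexes have the same life law. Corollary \ref{C:laws} and Theorem \ref{T:bounds} then apply to the two-sex population, provided that changes are made in both sexes. That proviso is needed, so separability cannot be dropped from Theorem \ref{T:order}.

\begin{proposition}\label{P:squeeze}
Let $\zeta=\min$, let the sex ratio be even, and let both sexes have output $R\eta^{-1}\1_{[1,1+\eta]}$, where $R\ph_0'(0)>2$. Then $V$ is bounded below by a positive constant independent of $\eta$. If a fraction $1-\eps$ of each male's output is postponed by $2\eta$, then (C0)--(C3) still hold, but $V\le5\eta\sup\ph_0$ for all sufficiently small $\eps>0$.
\end{proposition}

\appendix

\section{Appendices for Section \ref{S:main}}\label{A:main}

\subsection{Preliminary estimates}

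Everything in this subsection is valid for generalised life laws. Write
$$\ph^\infty_i=\sup\ph_i,\qquad \bar\ph=|\ph^\infty|,\qquad
\varrho(r)=\max_i\E_i\int_{[r,\infty)}(1+a)|\chi(a)|\,da .$$
By (C0), $\varrho(r)\to0$ as $r\to\infty$. The map $w\mapsto\Psi w$ is non-decreasing, concave and subadditive, and $\Psi_iw(s)\le(\varTheta_sw,\mu_i)$. Hence
\begin{equation}\label{E:tail}
\int_{-\infty}^{t-r}\Psi_iw(s)\,ds\le c\,\varrho(r)\quad\text{if }0\le w\le c\text{ and }w=0\text{ on }(-\infty,t).
\end{equation}

The function $\ell$ is non-decreasing and Lipschitz in $u$, and $0\le\ell(u,p)\le\ell(u,0)=u\cdot\ph^\infty$. If $p_j\ge M$, then $y_j=0$ is optimal in its definition. Thus $\ell(u,p)=\ell(u,p\wedge M)$ and $\ell(u,M)=0$. It follows that $D$ is finite on $\W$ and that truncation at $M$ never increases $D$. By \eqref{E:tail}, raising $w\in\W$ to a larger constant on $[t,\infty)$ changes $D(w)$ by $o(1)$ as $t\to\infty$. So $V$ does not depend on $M$.

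We shall often use Hardy's lemma. If $f\ge0$ is bounded, non-increasing and zero near $+\infty$, and $q$ is integrable on left half-lines, then
\begin{equation}\label{E:hardy}
\int fq\le(\sup f)\,\sup_r\int_{-\infty}^rq .
\end{equation}
This follows by writing $f$ as an integral of indicators of left half-lines.

The next statement is a standard fact about concave maps; compare \cite{Kennan}.

\begin{proposition}\label{P:fix}
Under (C0), (C1) and (C3), $F$ has a unique strictly positive fixed point $x^*$. Moreover, $F^n(\ph^\infty)\downarrow x^*$, and $F^n(\eps x^0)\uparrow x^*$ for $0<\eps\le1$.
\end{proposition}

\begin{proof}
Let $x^*=\lim F^n(\ph^\infty)$, the largest fixed point. Choose $\gamma>0$ with $F(x^0)\ge(1+\gamma)x^0$. By concavity, $F(\eps x^0)\ge(1+\gamma)\eps x^0$ for $\eps\le1$. Hence $F^n(\eps x^0)$ increases to a fixed point $x\ge x^0$. Let $\lambda\in[0,1]$ be maximal with $(1-\lambda)x^0+\lambda x^*\le x$. Applying $F$ gives $(1-\lambda)(1+\gamma)x^0+\lambda x^*\le x$, which forces $\lambda=1$. So $x=x^*$. Any strictly positive fixed point lies between some $\eps x^0$ and $\ph^\infty$, and therefore equals $x^*$.
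\end{proof}

With a path $y:[0,\infty)\to\R_+^d$ we associate the birth rate $\beta$, equal to $\ph^\infty$ on $(-\infty,0)$ and to $\ph(y)$ on $[0,\infty)$. For $w$ vanishing on $(-\infty,0)$, put
$$B_b(y,w)=\int_{-\infty}^b\beta\cdot\Psi w-\int_0^by\cdot w .$$

\begin{proposition}\label{P:back}
For every locally integrable Borel path $y$ and every $b>0$ there is $w\in\W$, equal to $0$ on $(-\infty,0)$ and to $M$ on $[b,\infty)$, such that $D(w)=B_b(y,w)$.
\end{proposition}

\begin{proof}
At each point of $\R_+^d$, the supergradients of $\ph_i$ that lie in $[0,M/k]^d$ form a non-empty compact set, and this set-valued map has a closed graph. Taking the lexicographically least one gives a Borel matrix $c(t)$ whose $i$th row is a supergradient of $\ph_i$ at $y(t)$. With the prescribed values outside $[0,b)$, solve
\begin{equation}\label{E:back}
w(t)=\Psi w(t)\,c(t),\qquad 0\le t<b,
\end{equation}
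by monotone iteration from zero. For $t\in[0,b)$, the point $y(t)$ then attains the supremum that defines $\ell(\Psi w(t),w(t))$. For $t<0$ this supremum is $\ph^\infty\cdot\Psi w(t)$, and for $t\ge b$ it is zero.
\end{proof}

\begin{proposition}\label{P:forward}
Let $w\ge0$ be bounded, non-decreasing and zero on $(-\infty,0)$. There is a bounded non-increasing path $y$ such that
\begin{equation}\label{E:forward}
y(t)=\sum_{i\in\K}\E_i\int_0^\infty\beta_i(t-a)\,e^{-(\varTheta_{t-a}w,\chi)}\chi(a)\,da,\qquad t\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
The right-hand side is monotone in $\beta$, and it is non-increasing in $t$ whenever $\beta$ is. Iteration from $\beta\equiv\ph^\infty$ gives a decreasing sequence of non-increasing paths. Its limit solves \eqref{E:forward}.
\end{proof}

Let $\bar y$ and $\bar\beta$ be the solution for $w=0$, so that $\bar y=\bar\beta*\mu$. The limit of $\bar\beta$ at $+\infty$ is a fixed point of $F$, so under (C3) it is at most $x^*$. Let $w\ge0$ be bounded and zero on $(-\infty,0)$, and let $t>0$. Subadditivity of $\Psi$ and the linear bound on $\Psi(w\1_{[0,t)})$ give
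\begin{equation}\label{E:glue}
B_t(\bar y,w)\le\int_{-\infty}^t\bar\beta\cdot\Psi(w\1_{[t,\infty)}).
\end{equation}

\subsection{Proof of Theorem \ref{T:exp}}

Since $\ph$ is bounded, the process can be constructed by thinning independent marked Poisson processes. Let $\F_t$ be generated by $Y^K_0$ and these processes up to time $t$, so that a life history is revealed in full at birth. We drop the index $K$ from $Y^K$.

For Borel $f(s,\chi)$ with values in $[0,\infty]$, the exponential formula for marked point processes \cite[Chapter VIII]{Bremaud} gives
\begin{equation}\label{E:mart}
\E\bigg[\exp\Big(-\!\!\sum_{t_0<\tau_x\le t_1}\!\!f(\tau_x,\chi_x)+K\sum_i\int_{t_0}^{t_1}\ph_i(Y(s))\,\E_i\big[1-e^{-f(s,\chi)}\big]ds\Big)\,\Big|\,\F_{t_0}\bigg]=1 .
\end{equation}
The same holds for bounded $f$ of either sign, and with time counted from a stopping time.

\subsubsection{The upper bound}

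\begin{proposition}\label{P:upper}
$\limsup_K K^{-1}\log\E[T^K]\le V$.
\end{proposition}

\begin{proof}
Fix $\eps>0$ and $w\in\W$, translated so that $w=0$ on $(-\infty,0)$ and $w=M$ on $[l,\infty)$. Choose $r\ge\max(l,1)$ with $(2\bar\ph+1)\varrho(r)\le\eps/2$, and put $L=r+l$. Let $\sigma_0=0$, and let $\sigma_{n+1}$ be the time of the first birth after $\sigma_n+L$. Write $Y^{[s]}$ for the part of $Y$ due to the ancestors and to those born up to time $s$. On $\{\sigma_n<\infty\}$, put
$$R_n=\int_{\sigma_n+r}^\infty|Y^{[\sigma_n]}(t)|\,dt,\qquad b=\sigma_n+L .$$

Apply \eqref{E:mart} on $(\sigma_n,b]$ with $f(s,\chi)=(\varTheta_sw',\chi)$, where $w'=w(\cdot-\sigma_n-r)$. The exponent, divided by $K$, is
$$\int_{\sigma_n}^b\big(\ph(Y)\cdot\Psi w'-Y\cdot w'\big)-M\int_b^\infty|Y^{[b]}|+\int w'\cdot Y^{[\sigma_n]} .$$
The first term is at most $D(w)$ and the last is at most $MR_n$. Given $\F_b$, the probability of no birth after $b$ is
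$$\exp\Big(-K\int_b^\infty|\ph(Y^{[b]})|\Big)\ge\exp\Big(-KM\int_b^\infty|Y^{[b]}|\Big).$$
Therefore
$$\P(\sigma_{n+1}=\infty\,|\,\F_{\sigma_n})\ge e^{-K(D(w)+MR_n)} .$$
Summing over $n$, the expected number of $n$ with $\sigma_n<\infty$ and $R_n\le\eps$ is at most $e^{K(D(w)+M\eps)}$.

Let $\nu$ be the number of finite $\sigma_n$, and let $\nu_N=\min(\nu,N)$. The $\sigma_n$ are at least $r$ apart, so output released at age $a$ is counted in at most $(a/r)\1_{a\ge r}$ of the $R_n$. The expected number of births up to time $\sigma_N$ is at most $(K\bar\ph L+1)\E\nu_N$, and life histories are independent of the past. With $C_0$ the supremum in (C4), this gives
$$\E\sum_{n<\nu_N}R_n\le C_0+(2\bar\ph+1)\varrho(r)\E\nu_N\le C_0+\frac\eps2\E\nu_N .$$
The expected number of $n<\nu_N$ with $R_n>\eps$ is thus at most $C_0/\eps+\E\nu_N/2$. Consequently
$$\E\nu\le2e^{K(D(w)+M\eps)}+2C_0/\eps .$$

Finally, $T^K=\sum_xq(\tau_x)$, where $q(t)$ is the time since the latest birth before $t$, or $t$ if there is none. Since $q(t)\le t$ and $q(t)\le t-\tau_x$ whenever $\tau_x<t$,
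$$\E[T^K]\le KM\,\E\int_0^\infty q(t)|Y(t)|\,dt\le KMC_0+M\varrho(0)(K\bar\ph L+1)\E\nu .$$
As $w$ and $\eps$ were arbitrary, the claim follows.
\end{proof}

\subsubsection{A large deviation estimate}

For a compact interval $J$ and an integrable path $y$ on it, let
$$I_J(y)=\sup_w\int_J\big(\ph(y)\cdot\Psi w-y\cdot w\big),$$
where $w:\R\to[0,M]^d$ vanishes outside $J$. This quantity is non-decreasing in $J$.

\begin{proposition}\label{P:ld}
Let $L,v,\eps>0$. For all large $K$, and all $J\subset[0,\infty)$ of length $L$,
$$\P\big(I_J(Y)\ge v\big)\le e^{-K(v-\eps)} .$$
\end{proposition}

\begin{proof}
Let $\tilde\chi=\chi\1_{\|\chi\|\le c}$, let $\tilde\Psi$ be the corresponding operator, and put
$$\tilde Y=\frac1K\sum_{\tau_x\in J}\tilde\chi_x(\cdot-\tau_x)\le Y,\qquad
U(w)=\int_J\big(\ph(Y)\cdot\tilde\Psi w-\tilde Y\cdot w\big).$$
Choose $c$ with $\bar\ph L\max_iP_i(\|\chi\|>c)\le\eps/4$. Then $I_J(Y)\le\sup_wU(w)+\eps/4$. By \eqref{E:mart}, $\E e^{KU(w)}=1$ for each $w$. It remains to reduce the supremum to a finite set.

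Divide $J$ into $n$ equal cells, and let $\Pi$ denote averaging over the cells. Put
$$\rho_n(\chi)=2\sup_{|h|\le L/n}\int_\R|\tilde\chi(a+h)-\tilde\chi(a)|\,da .$$
Then $\rho_n\le4c$ and $\rho_n\to0$ pointwise. Every translate $q$ of $\tilde\chi$ satisfies $\int_J|q-\Pi q|\le\rho_n(\chi)$. Since $\Pi$ is self-adjoint,
$$|\tilde\Psi_iw-\tilde\Psi_i\Pi w|\le M\E_i\rho_n,\qquad
\Big|\int_J\tilde Y\cdot(w-\Pi w)\Big|\le S_n:=\frac MK\sum_{\tau_x\in J}\rho_n(\chi_x).$$
Round $\Pi w$ down to multiples of $M/n$. This changes $\tilde\Psi_i$ by at most $cM/n$, and does not increase the integral against $\tilde Y$. Hence, for large $n$,
$$\sup_wU(w)\le\max_{w'}U(w')+S_n+\eps/4,$$
where $w'$ runs through $(n+1)^{nd}$ deterministic functions.

Let $\lambda=4(v+1)/\eps$. By \eqref{E:mart},
$$\E e^{\lambda KS_n}\le\exp\big(K\bar\ph L\max_i\E_i[e^{\lambda M\rho_n}-1]\big),$$
which is at most $e^K$ for large $n$. For such $n$, $\P(S_n\ge\eps/4)\le e^{-Kv}$. Altogether,
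$$\P\big(I_J(Y)\ge v\big)\le e^{-Kv}+(n+1)^{nd}e^{-K(v-3\eps/4)} .\qedhere$$
\end{proof}

\subsubsection{Recovery from low density}

For $J=[t_0,t_1]$, let
$$z(t)=\int_{t_0}^t\ph(y(s))\mu(t-s)\,ds,\qquad\Delta_J(y)=\int_J|(z-y)_+| .$$
Thus $\Delta_J$ measures how far the output falls short of its expected value. It is superadditive over adjacent intervals. For $0<\lambda\le M$, take $w_j=\lambda\1_{z_j>y_j}$ on $J$ and use $1-e^{-u}\ge u-u\min(1,u)$. This gives
\begin{equation}\label{E:defect}
I_J(y)\ge\lambda\big(\Delta_J(y)-(t_1-t_0)e(\lambda)\big),
\end{equation}
where $e(\lambda)=\bar\ph\max_i\E_i[\|\chi\|\min(1,\lambda\|\chi\|)]\to0$ as $\lambda\to0$.

\begin{proposition}\label{P:recover}
Let $\delta,\eta,r>0$. For every sufficiently large $L$ there is $c>0$ such that
$$\int_0^r|\ph(y)|\ge\delta\quad\text{and}\quad\int_{L-r}^L|(x^*-\ph(y))_+|>\eta
\qquad\text{imply}\qquad\Delta_{[0,L]}(y)\ge c .$$
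\end{proposition}

\begin{proof}
We first treat the case of no shortfall. Suppose that $0\le\beta\le\ph^\infty$, that $\beta=0$ before time $0$, and that
\begin{equation}\label{E:super}
\beta\ge\ph(\beta*\mu)\ \text{ a.e. on }[0,L],\qquad\int_0^r|\beta|\ge\delta .
\end{equation}
We claim that, if $L$ exceeds a bound independent of $\beta$, then
\begin{equation}\label{E:close}
|(x^*-\ph(\beta*\mu))_+|\le\eta/(2r)\quad\text{on }[L-r,L].
\end{equation}

Choose $n_0$ with $|x^*-F^{n_0}(x^0)|<\eta/(2r)$. For the proof of the claim, replace $\mu$ by $\mu\1_{[0,\omega]}$, keeping $x^*$ fixed. This preserves \eqref{E:super}. For large $\omega$ it also preserves (C2), (C3) and the inequality defining $n_0$.

Let $\kappa(a)$ be the matrix with rows $\ph(\mu_i(a))$, and let $C=\max(1,\bar\ph\omega)$. Jensen's inequality and $\ph(0)=0$ give $\ph(\beta*\mu)\ge C^{-1}\beta*\kappa$. Hence $\beta\ge C^{-n}\beta*\kappa^{*n}$ a.e.\ on $[0,L]$ for all $n$. For $n\ge2$, $\kappa^{*n}$ is continuous. So the sets
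$$O_{ii'}=\{t:\kappa^{*n}_{ii'}(t)>0\text{ for some }n\ge2\}$$
are open. They are non-empty by (C2), and $O_{ii}+O_{ii'}\subset O_{ii'}$. Each of them therefore contains all large $t$. By compactness, for some $t_1$ a finite sum of the $\kappa^{*n}$ has all entries bounded away from zero on $[t_1-r,t_1+\omega]$. It follows that $\beta\ge\eps x^0$ a.e.\ on $[t_1,t_1+\omega]$, with $\eps\in(0,1]$ independent of $\beta$.

Next, suppose that $F(x)\ge x$ and that $\beta\ge x$ a.e.\ on $[t-\omega,t]$. For a.e.\ $s\in[t,L]$, the function $q=|(x-\beta)_+|$ satisfies
$$q(s)\le M\int_0^\omega q(s-a)\max_i|\mu_i(a)|\,da .$$
By Gronwall's inequality for integrable kernels, $q=0$ a.e.\ on $[t,L]$. Thus $\ph(\beta*\mu)\ge F(x)$ on $[t,L]$. Starting from $\eps x^0$, finitely many such steps raise the lower bound to $x^0$, and $n_0$ further steps raise it to $F^{n_0}(x^0)$. This proves \eqref{E:close}, and hence also \eqref{E:close} for the original $\mu$.

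Now fix such an $L$. Suppose that paths $y^n$ satisfy both hypotheses of the proposition while $\Delta_{[0,L]}(y^n)\to0$. Along a subsequence, $\beta^n=\ph(y^n)\1_{[0,L]}$ converges weak$^*$ in $L^\infty$ to some $\beta$. Then $\beta^n*\mu\to\beta*\mu$ pointwise and boundedly. Since $\ph$ is monotone and Lipschitz,
$$\int_0^L|(\ph(\beta*\mu)-\beta^n)_+|\to0 .$$
So $\beta$ satisfies \eqref{E:super}. By \eqref{E:close}, $\limsup_n\int_{L-r}^L|(x^*-\beta^n)_+|\le\eta/2$, a contradiction.
\end{proof}

\subsubsection{The cost of a decline}

\begin{proposition}\label{P:cost}
Let $J=[t_0,t_1]$ have length at least $2r$, and suppose that
$$\int_{t_0}^{t_0+r}|(x^*-\ph(y))_+|\le\delta,\qquad\int_{t_1-r}^{t_1}|\ph(y)|\le\delta .$$
Then $I_J(y)\ge V-2\delta-2\bar\ph M\varrho(r)$.
\end{proposition}

\begin{proof}
The statement is invariant under translation, so we may let $t_0\to\infty$. Apply Proposition \ref{P:back}, with $b=t_1$, to the path equal to $\bar y$ before $t_0+r$ and to $y$ afterwards. For the resulting $w$, put $w'=w\1_{[t_0+r,\infty)}$. By \eqref{E:glue},
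$$V\le D(w)\le\int_{-\infty}^{t_0+r}\bar\beta\cdot\Psi w'+\int_{t_0+r}^{t_1}\big(\ph(y)\cdot\Psi w'-y\cdot w'\big).$$
By \eqref{E:tail}, times before $t_0$ contribute at most $\bar\ph M\varrho(r)$. On $[t_0,t_0+r]$, replacing $\bar\beta$ by $\ph(y)$ loses at most $\delta+o(1)$. Finally,
$$\Psi w'\le\Psi(w'\1_{(-\infty,t_1)})+\Psi(M\1_{[t_1,\infty)}).$$
The integral over $J$ of $\ph(y)$ against the last term is at most $\delta+\bar\ph M\varrho(r)$. What remains is at most $I_J(y)$.
\end{proof}

\subsubsection{The lower bound}

Fix $\eps>0$. Choose $r\ge\max(r_0,1)$ with $2\bar\ph M\varrho(r)\le\eps$, and put $\delta=\min(\eps,\delta_0,r|x^*|/2)$. Call the window $W_n=[nr,(n+1)r]$
$$\text{\emph{thin} if }\int_{W_n}|\ph(Y)|<\delta,\qquad
\text{\emph{full} if }\int_{W_n}|(x^*-\ph(Y))_+|\le\delta .$$
A full window is not thin. By \eqref{E:mart} with $f=\infty$,
\begin{equation}\label{E:nobirth}
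\P\big(W_n\text{ is not thin and }T^K\le nr\big)\le e^{-K\delta} .
\end{equation}

By (C4), $W_0$ is not thin with probability tending to one. Propositions \ref{P:recover} and \ref{P:ld}, with \eqref{E:defect}, provide $n_1\ge1$ such that $\P(W_n\text{ is full})\to1$ for each fixed $n\ge n_1$.

Call a block of $n_1+1$ consecutive windows \emph{stalled} if its first window is not thin and its last window is not full. Use Proposition \ref{P:recover}, the superadditivity of $\Delta$, and \eqref{E:defect} with a small fixed $\lambda$. They give $c'>0$ such that, for every $q\ge1$,
\begin{equation}\label{E:stall}
I_J(Y)\ge qc'\quad\text{if $J$ consists of $q$ consecutive stalled blocks}.
\end{equation}

Take first $q=1$. By Proposition \ref{P:ld}, with probability tending to one the windows $W_{jn_1}$, $1\le j\le e^{Kc'/2}+1$, are all full. Then \eqref{E:nobirth} and Proposition \ref{P:upper} give $V\ge c'/2>0$. We may therefore assume that $5\eps<V$.

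Now choose $q$ with $qc'\ge V$, and let $N$ be the first $n\ge n_1$ for which $W_n$ is thin. With probability tending to one, $N\ge n_1+q(n_1+1)$. Suppose that $N=n$ is at least this large, and let $J$ consist of $W_n$ and the $q$ blocks that precede it. If all these blocks are stalled, then $I_J(Y)\ge V$ by \eqref{E:stall}. Otherwise one of them ends with a full window, and Proposition \ref{P:cost} gives $I_J(Y)\ge V-3\eps$. By Proposition \ref{P:ld},
$$\P(N=n)\le e^{-K(V-4\eps)}$$
for large $K$, uniformly in such $n$. Summing and using \eqref{E:nobirth}, we obtain $\P(T^K\le e^{K(V-5\eps)})\to0$. Together with Proposition \ref{P:upper} and Markov's inequality, this proves Theorem \ref{T:exp}. \qed

\subsection{Proof of Theorem \ref{T:mono}}

The two inequalities are the next two propositions.

\begin{proposition}
For every $w\in\W^\uparrow$, $V\le\sup_{y\in\Y^\downarrow}\A(y,w)$.
\end{proposition}

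\begin{proof}
We may assume that $w=0$ on $(-\infty,0)$ and $w=M$ on $[b,\infty)$, $b>0$. Let $y$ be the non-increasing path of Proposition \ref{P:forward}, and let $\tilde w$ be obtained from $y$ and $b$ by Proposition \ref{P:back}. By concavity,
$$\Psi_i\tilde w(s)-\Psi_iw(s)\le\E_i\big[e^{-(\varTheta_sw,\chi)}(\varTheta_s(\tilde w-w),\chi)\big].$$
Multiply by $\beta_i(s)$, sum over $i$ and integrate over $s<b$. Since $\tilde w-w$ vanishes outside $[0,b)$, equation \eqref{E:forward} turns the right-hand side into $\int_0^by\cdot(\tilde w-w)$. Hence
$$V\le D(\tilde w)=B_b(y,\tilde w)\le B_b(y,w).$$
Let $y^N$ equal $N$ on $(-\infty,0)$, $y$ on $[0,b)$, and $0$ afterwards. For large $N$ it belongs to $\Y^\downarrow$, and $\A(y^N,w)\to B_b(y,w)$.
\end{proof}

\begin{proposition}
In a separable population, for every $w\in\W$ there is $w^\sharp\in\W^\uparrow$ such that $\A(y,w^\sharp)\le D(w)$ for all $y\in\Y^\downarrow$.
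\end{proposition}

\begin{proof}
Let $w=0$ on $(-\infty,0)$ and $w=M$ on $[b,\infty)$. Define $w^\sharp$ by rearranging each coordinate of $w$ in non-decreasing order on $[0,b)$. Cutting the life histories off at age $\omega$ does not increase $D(w)$, and it changes $\A(y,w^\sharp)$ by $o(1)$ as $\omega\to\infty$. So we may assume that they are carried by $[0,\omega]$.

Let $J=[-\omega,b]$. For a Borel set $C\subset J$, let $C^\sharp$ be the initial segment of $J$ with the same length. We claim that
\begin{equation}\label{E:rearr}
\int_C\Psi_iw\ge\int_{C^\sharp}\Psi_iw^\sharp .
\end{equation}
For $0\le a\le\omega$, the interval $J+a$ contains $[0,b]$. Thus $w_j^\sharp(\cdot+a)$ is the non-decreasing rearrangement of $w_j(\cdot+a)$ on $J$, and
$$\int_Cw_j(s+a)\,ds\ge\int_{C^\sharp}w_j^\sharp(s+a)\,ds .$$
Fix $\chi$, and put $q(s)=(\varTheta_sw,\chi)$ and $\hat q(s)=(\varTheta_sw^\sharp,\chi)$. Integrating against $\chi$ gives $\int_Cq\ge\int_{C^\sharp}\hat q$ for every $C$.

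Let $q_C$ be the non-decreasing rearrangement of $q|_C$, placed on $C^\sharp$. Apply the last inequality to the subsets of $C$ on which $q$ is smallest. This shows that $\hat q-q_C$ has non-positive integral over every initial segment of $C^\sharp$. Since $e^{-q_C}$ is non-increasing, concavity and \eqref{E:hardy} give
$$\int_{C^\sharp}(1-e^{-\hat q})-\int_C(1-e^{-q})\le\int_{C^\sharp}e^{-q_C}(\hat q-q_C)\le0 .$$
Taking expectations proves \eqref{E:rearr}.

By Ryff's theorem \cite{Ryff}, there are measure-preserving maps $\sigma_i:J\to J$ with $w_i=w_i^\sharp\circ\sigma_i$ a.e. Given $y\in\Y^\downarrow$, put $\tilde y_i=y_i\circ\sigma_i$. Then $\int_J\tilde y_iw_i=\int_Jy_iw_i^\sharp$. If $C$ is a superlevel set of $\ph_i(\tilde y_i)$, then $C^\sharp$ is, up to an endpoint, the corresponding superlevel set of $\ph_i(y_i)$ in $J$. This is where separability is used. Integrating \eqref{E:rearr} over the levels yields
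$$D(w)\ge\sum_i\int_J\big(\ph_i(\tilde y_i)\Psi_iw-\tilde y_iw_i\big)\ge\sum_i\int_J\big(\ph_i(y_i)\Psi_iw^\sharp-y_iw_i^\sharp\big).$$
The integrand of $\A(y,w^\sharp)$ is zero to the left of $J$ and non-positive to its right. So the last expression is at least $\A(y,w^\sharp)$.
\end{proof}

\subsection{Proof of Theorem \ref{T:order} and Corollary \ref{C:laws}}

\subsubsection{Sufficiency}

Let $P_i\preceq Q_i$ for all $i$, and let $w\in\W^\uparrow$. Applying the definition to the translates of $w$ gives $\int_{-\infty}^r(\Psi_i^Pw-\Psi_i^Qw)\le0$ for all $r$. By \eqref{E:hardy}, $\A^P(y,w)\le\A^Q(y,w)$ for every $y\in\Y^\downarrow$. Theorem \ref{T:mono} now gives the last assertion of Theorem \ref{T:order}. Since $H_P$ is linear in $P$, (i) implies (ii).

The modified population again satisfies (C2) and (C3). Indeed, testing $P\preceq Q$ with $\eps\1_{[-n,\infty)}$ in one coordinate, and letting $\eps\to0$ and then $n\to\infty$, shows that no entry of $m$ decreases.

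\subsubsection{Necessity}

Let $P$ and $Q$ have $k$ kinds of output, and suppose that $H_P(v)>H_Q(v)$ for an admissible $v$. We construct a population whose exponent is close to a constant plus a multiple of $H_P(v)$.

After mixing both laws with a common one, we may assume that each produces every kind of output with positive probability. By dominated convergence, we may assume that $v$ is left-continuous and equal to a strictly positive vector on $[\omega,\infty)$, for some $\omega>0$. Then there are $\gamma>0$ and bounded random variables $Z_j\ge0$ with
$$v_j(s)=\gamma\,\P\big(Z_j>(\omega-s)_+\big),\qquad j\in\K .$$

Add two types, $0$ and $\ast$, to $\K$. With $c=\E_P\|\chi\|$ and $N$ large, put
$$\ph_0(y)=\ph_\ast(y)=\min(Ny,1),\qquad\ph_j(y)=\gamma\min(y,c),\quad j\in\K .$$
In the following life laws, eggs are released at rate one from birth.
\begin{itemize}
\item Type $j\in\K$ releases eggs of type $\ast$ up to age $Z_j$.
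\item Type $0$ releases eggs of type $0$ up to age $1$ with probability $1/4$, releases eggs of type $\ast$ up to age $\omega$ with probability $1/2$, follows $P$ with probability $1/8$, and is otherwise sterile.
\item Type $\ast$ releases eggs of type $\ast$ up to age $1$ with probability $1/4$, releases eggs of type $0$ up to age $1$ with probability $1/4$, and is otherwise sterile.
\end{itemize}
For $N>4$, conditions (C0)--(C3) hold, and they also hold with $Q$ in place of $P$. For (C3), take $x^0_0=x^0_\ast=1/2$ and the other coordinates small. Denote the two exponents by $V_P$ and $V_Q$, and define
$$f_P(t)=\tfrac12+\tfrac12(\omega-t)_++\tfrac14(1+t)_++\tfrac18H_P(\varTheta_{\omega-t}v).$$
The function $t\mapsto H_P(\varTheta_{\omega-t}v)$ is non-increasing with Lipschitz constant one. Hence $f_P$ is minimal at $\omega$, and $f_P(\omega)>f_Q(\omega)$.

To bound $V_Q$, take $w_0=N\1_{[0,\infty)}$, $w_\ast=N\1_{[\omega,\infty)}$ and $w_j=v_j$, and raise all coordinates to $M$ after a time that tends to infinity. Since $\gamma\Psi_jw\le w_j$, the types in $\K$ contribute nothing to $D(w)$. The other two contribute $\int_{-\infty}^0\Psi_0w+\int_{-\infty}^\omega\Psi_\ast w$. Thus $V_Q\le f_Q(\omega)$.

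To bound $V_P$, let $w\in\W^\uparrow$. Translate it so that $w_0$ crosses the level $\sqrt N$ at time $0$, and let $t$ be the time at which $w_\ast$ does so. For $s<0$,
$$\Psi_0w(s)\ge\tfrac14(1-e^{-w_0(s)})\ge w_0(s)/(8\sqrt N),$$
and the same holds for type $\ast$ when $s<t$. Take
$$y_0=N^{-1}\1_{(-\infty,0)},\qquad y_\ast=N^{-1}\1_{(-\infty,t)},\qquad y_j=c\1_{(-\infty,r_j)},$$
and optimise over the $r_j$. This gives
\begin{equation}\label{E:host}
\sup_{y\in\Y^\downarrow}\A(y,w)\ge\Big(1-\frac8{\sqrt N}\Big)\Big(\int_{-\infty}^0\Psi_0w+\int_{-\infty}^t\Psi_\ast w\Big)+c\sum_{j\in\K}\Gamma_j,
\end{equation}
where $\Gamma_j=\sup_r\int_{-\infty}^r(\gamma\Psi_jw-w_j)\ge0$. By concavity and \eqref{E:hardy}, used with the non-increasing weight $\1_{s<0}e^{-(\varTheta_sw,\chi)}$,
\begin{equation}\label{E:penalty}
H_P\big((\gamma\Psi_jw)_{j\in\K}\big)\le H_P\big((w_j)_{j\in\K}\big)+c\sum_{j\in\K}\Gamma_j .
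\end{equation}

Define $w^{N,t}$ by
$$w^{N,t}_0=\sqrt N\1_{(0,\infty)},\qquad w^{N,t}_\ast=\sqrt N\1_{(t,\infty)},\qquad w^{N,t}_j=\gamma\Psi_jw^{N,t}.$$
The last formula is explicit, because $\Psi_j$ involves only the coordinate $\ast$. Put
$$f^N(t)=\int_{-\infty}^0\Psi_0w^{N,t}+\int_{-\infty}^t\Psi_\ast w^{N,t}.$$
We have $w_0\ge w_0^{N,t}$, $w_\ast\ge w_\ast^{N,t}$ and $\gamma\Psi_jw\ge w_j^{N,t}$. So \eqref{E:host}, \eqref{E:penalty} and Theorem \ref{T:mono} give, for $N>64$,
$$V_P\ge(1-8/\sqrt N)\inf_tf^N(t).$$
The functions $f^N$ are continuous, tend to infinity as $|t|\to\infty$, and increase pointwise to $f_P$ as $N\to\infty$. By Dini's theorem, $\inf f^N\to f_P(\omega)$. Hence $V_P>V_Q$ for large $N$, and (ii) fails. \qed

\subsubsection{Proof of Corollary \ref{C:laws}}

Fix an admissible $w$, and put $h(\chi)=\int_{-\infty}^0(1-e^{-(\varTheta_sw,\chi)})\,ds$. By concavity,
$$h(\chi)-h(\chi')\le(f,\chi)-(f,\chi'),\qquad f(a)=\int_{-\infty}^0e^{-(\varTheta_sw,\chi')}w(s+a)\,ds .$$
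The weight $\1_{s<0}e^{-(\varTheta_sw,\chi')}$ is non-increasing. So $f$ is a positive mixture of the functions $a\mapsto\int_{-\infty}^{r+a}w$, whose coordinates are non-negative, non-decreasing and convex. Since $f$ depends only on $\chi'$, conditioning on $\chi'$ settles case (a).

If $\chi$ is translated by $z$, then $h(\chi)$ becomes $\int_{-\infty}^z(1-e^{-(\varTheta_sw,\chi)})\,ds$. This is non-decreasing and convex in $z$, so Jensen's inequality settles case (b). \qed

\subsection{Proof of Theorem \ref{T:bounds}}

By concavity of $\psi$,
\begin{equation}\label{E:frozen}
x\psi(p)-\ph^{-1}(x)\,p\ge0\quad\text{for }0\le p\le\theta(x),
\end{equation}
with strict inequality for $0<p<\theta(x)$.

\subsubsection{The lower bound}

By Jensen's inequality, $A\delta_G\le_{\rm icx}\chi$. By Corollary \ref{C:laws}(a), it suffices to treat the life history $A\delta_G$. Given $w\in\W^\uparrow$, let $X(s)$ be the length of the interval $\{x\in(0,x^*):\theta(x)>w(s)\}$, and put $y=\ph^{-1}(X)$. Since $\theta_0\le M$, we have $y\in\Y^\downarrow$. By \eqref{E:frozen} and continuity, $yw\le X\psi(w)$. With $r_x=\sup\{s:w(s)<\theta(x)\}$, it follows that
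\begin{align*}
\A(y,w)&\ge\int_0^{x^*}\int_{-\infty}^{r_x}\big(\Psi w(s)-\psi(w(s))\big)\,ds\,dx\\
&=\int_0^{x^*}\E\int_{r_x}^{r_x+G}\big(1-e^{-Aw(s)}\big)\,ds\,dx .
\end{align*}
Since $w\ge\theta(x)$ after $r_x$, Theorem \ref{T:mono} gives the lower bound in \eqref{E:bounds}.

\subsubsection{The upper bound}

Apply Proposition \ref{P:back} to the path $\bar y\1_{[0,t)}$, with $b>t$. By \eqref{E:glue},
$$V\le\int_{-\infty}^t\bar\beta\,\Psi(w\1_{[t,\infty)}).$$
On $[t,b)$, equation \eqref{E:back} reads $w=\ph'(0)\Psi w$. Put $p_0=M$ and $p_{n+1}=\ph'(0)\psi(p_n)$, so that $p_n\downarrow\theta_0$. By induction and Fatou's lemma, $\limsup_{b\to\infty}w(s)\le p_n$ for all $s\ge t$ and all $n$, where $b$ runs through the integers. Therefore
$$V\le\theta_0\int_0^\infty\bar\beta(t-s)\int_s^\infty\mu(a)\,da\,ds .$$
Letting $t\to\infty$ gives the upper bound in \eqref{E:bounds}.

\subsubsection{The extreme values}

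If $\E[G\,|\,A]=g$, then parts (b) and (a) of Corollary \ref{C:laws} give $V(A\delta_g)\le V(A\delta_G)\le V$. For the life history $A\delta_g$,
$$D(w)=\int_0^g\sum_{n\in\mathbb Z}\ell\big(\psi(w(s+(n+1)g)),w(s+ng)\big)\,ds .$$
So $V(A\delta_g)=g\,v_{\rm GW}$, and step functions suffice in the infimum. Replace $\delta_g$ by the uniform density on $[g-\eta,g+\eta]$. For each step function $w$, $D(w)$ converges to the value above as $\eta\to0$. This identifies $\inf V$.

The supremum is at most $g\,x^*\theta_0\E A$ by \eqref{E:bounds}. For the converse, consider the life history $A((1-\eps)\delta_0+\eps\delta_{g/\eps})$. Fix $0<x<x^*$ and $0<\eta<\theta(x)/2$, and choose $x'\in(0,x)$ with $\theta(x')>\theta_0-\eta$. Given $w\in\W^\uparrow$, let
$$y=\ph^{-1}(x)\1_{w\le\eta}+\ph^{-1}(x')\1_{\eta<w<\theta_0-\eta},$$
and let $l$ be the length of $\{\eta<w<\theta_0-\eta\}$.

Since $\Psi w\ge\psi(w)$, \eqref{E:frozen} shows that the integrand of $\A(y,w)$ is non-negative. On the interval of length $l$, it exceeds a positive constant independent of $\eps$ and $w$. On a part of $\{w\le\eta\}$ of length $(g/\eps-l)_+$, we have $w(s+g/\eps)\ge\theta_0-\eta$. There the integrand is at least
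$$\eps x(\theta_0-2\eta)\psi'(\eta+\eps\theta_0).$$
For small $\eps$, Theorem \ref{T:mono} therefore gives $V\ge g\,x(\theta_0-2\eta)\psi'(\eta+\eps\theta_0)$. Now let $\eps\to0$, $\eta\to0$ and $x\to x^*$.

To obtain ordinary life laws, start from $g-h$ instead of $g$, and smear each atom uniformly over the following $2h$ units of age. The mean age becomes $g$, and $V$ does not decrease, by Corollary \ref{C:laws}(a). Letting $h\to0$ completes the proof. \qed

\section{Appendices for Section \ref{S:sex}}\label{A:sex}

Let $\ell_0$ be the function $\ell$ belonging to $\ph_0$, and take $M$ large enough for both the one-sex and the two-sex model. Restricting the supremum to $y_1=y_2$, and using $\zeta\le y_1$, we get
\begin{equation}\label{E:lsex}
\ell_0(u,p_1+p_2)\le\ell(u,p)\le\ell_0(u,p_1).
\end{equation}
For $\zeta=\min$, the first inequality is an equality. Since no individual has both kinds of output, $\Psi w=\Psi^{(1)}w_1+\Psi^{(2)}w_2$.

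\subsection{Proof of Theorem \ref{T:sex}}

Condition (C1) is clear. Linearising $\Psi^{(1)}\le\Psi^{(2)}$ at $w=0$ gives $\E\chi_1\le\E\chi_2$ a.e. Hence $\ph(\mu(a))=\ph_0(\E\chi_1(a))$ a.e.\ and $F(x)=\ph_0(x\E\|\chi_1\|)$. This yields (C2) and (C3).

Let $D_1$ be the functional of the one-sex model. For $w=(w_1,w_2)\in\W$, the hypothesis and subadditivity give
$$\Psi w\ge\Psi^{(1)}w_1+\Psi^{(1)}w_2\ge\Psi^{(1)}(w_1+w_2).$$
By \eqref{E:lsex}, $D(w)\ge D_1((w_1+w_2)\wedge M)\ge V_1$.

Conversely, let $w_1$ be admissible for the one-sex model, and take $w_2=M\1_{[t,\infty)}$. By \eqref{E:lsex} and \eqref{E:tail}, $D(w)\le D_1(w_1)+o(1)$ as $t\to\infty$. So $V\le V_1$. \qed

\subsection{Proof of Proposition \ref{P:squeeze}}

Before the postponement, $V=V_1$ by Theorem \ref{T:sex}. In the one-sex model, $G\ge1$ on $\{A>0\}$, and the law of $A$ does not depend on $\eta$. So \eqref{E:bounds} gives the first claim. After the postponement, $m$ is unchanged, and the mean outputs of the two sexes still overlap when $\eps>0$. Thus (C0)--(C3) hold.

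Consider the intervals
$$J_n=[\,n(1+\eta),\ n(1+2\eta)+4\eta\,],\qquad n\ge0 .$$
Let $w_1=M$ on the left halves and $w_2=M$ on the right halves of $J_1,J_2,\dots$, and let each vanish elsewhere. The lengths $(n+4)\eta$ tend to infinity, so each family of halves covers a half-line. Hence $w\in\W$.

Suppose first that $\eps=0$. A female born at time $s$ is active on $[s+1,s+1+\eta]$, and a male on $[s+1+2\eta,s+1+3\eta]$. Each half of $J_{n+1}$ has length at least $2\eta$. Therefore, if the first of these intervals meets the left half of $J_{n+1}$, or the second meets its right half, then $s\in J_n$. So $\Psi w$ vanishes outside $\bigcup_{n\ge0}J_n$. On $\bigcup_{n\ge1}J_n$ we have $w_1+w_2\ge M$, and the integrand of $D(w)$ vanishes by the equality in \eqref{E:lsex}. Only $J_0$ contributes, and $D(w)\le4\eta\sup\ph_0$.

For this fixed $w$, $D(w)$ is continuous in $\eps$ by bounded convergence. The second claim follows. \qed

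\end{document}
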